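\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{named}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tG}{\mathtt{G}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\Ie}{\mathtt{e}}
\newcommand{\Ig}{\mathtt{g}}
\newcommand{\Ik}{\mathtt{k}}
\newcommand{\Ip}{\mathtt{p}}
\newcommand{\Iq}{\mathtt{q}}
\newcommand{\It}{\mathtt{t}}
\newcommand{\topos}{\stackrel{+}{\longrightarrow}}
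\newcommand{\toneg}{\stackrel{-}{\longrightarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Renormalization of a family of octagonal piecewise isometries by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-parameter family of piecewise isometries of a triangle
which Lowenstein and Vivaldi obtained from a $\pi/4$ rotation of a rhombus.
They showed, with computer assistance, that the family is renormalizable, and
that the parameter transforms by the second iterate of a map of L\"uroth type.
We prove their theorem in full, by hand. The map is encoded by two tilings of one
polygon with mirror-symmetric tiles, and induction is performed by folding the
tiles of one tiling across the axes of the other. Each fold yields a first-return
map, so there are no orbits to be iterated and no areas to be summed.
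\end{abstract}

%=====================================================================
\section{Introduction}

A piecewise isometry (PWI) cuts a polygon into finitely many \textit{atoms} and
moves each of them rigidly. A family of PWIs is \textit{renormalizable} if each
member induces, as its first-return map to a suitable sub-domain, a rescaled
member of the same family. For interval exchanges, Rauzy induction \cite{Rauzy}
builds such return maps from one elementary operation.

In the plane, return maps are usually found by following the orbits of polygons.
Self-similarity is well understood for several individual maps with rotation
angle $\pi/4$ \cite{AKT,KLV}, and renormalizable parametric families have been
studied by Hooper \cite{Hooper}, Schwartz \cite{Schwartz}, and B\'edaride and
Bertazzon \cite{BB}. Lowenstein and Vivaldi \cite{LV} considered a $\pi/4$
rotation of a rhombus about a variable centre, reduced it to a five-atom map, the
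\textit{base triangle}, and proved that the latter is renormalizable for all
parameters in $[0,\sqrt2]$. An extended version \cite{LV2} includes a pentagonal
family. The renormalization scheme of that second family was simplified in
\cite{LV3}, again with computer assistance.

The proof in \cite{LV} distinguishes ten scenarios. Its induction steps rely on
tables of polygons, whose orbits are iterated and tested for disjointness by
computer, and whose areas are then added up to show that nothing has been missed.
Twelve tables are printed, and others are left to an electronic supplement. We
know of no other method of proof.

Here we prove the same theorem (theorem \ref{thm:Main}, section \ref{sec:Main})
by elementary plane geometry. As noted in \cite{LV}, the map is a product of two
involutions, each of which reflects the tiles of a tiling about their own axes.
We work with the two tilings on an equal footing. When a tile of one lies inside
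a tile of the other, away from its own mirror image, we \textit{fold} it onto that
image. This operation always produces a first-return map and loses no orbit, so
the dynamical part of the theorem is settled once and for all. What remains is a
short list of folds.

Several ingredients are borrowed. The strip, the double strip, and the idea of
shortening a domain by one scale at a time come from \cite{LV}. Our pencil and
fringed triangle differ from the objects of the same names in that paper, but play
similar roles. The Kite Lemma is a form of the classical octagonal
self-similarity \cite{AKT,KLV}. The fold is a planar analogue of a step of Rauzy
induction, and of the moves used for systems of isometries of an interval
\cite{GLP,Dynnikov}. No result of these papers is assumed.

\subsection{Structure of the paper}

\noindent\textit{Sections \ref{sec:Definitions}--\ref{sec:Main}: Setting.}
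We define double tilings and the base triangle, and state the theorem.
\smallskip

\noindent\textit{Sections \ref{sec:Folding}, \ref{sec:Strips}: Tools.}
We prove three lemmas and define three intermediate families.
\smallskip

\noindent\textit{Section \ref{sec:Proof}: Proof of theorem \ref{thm:Main}.}
We fold each family into the next, and compose the steps.
\smallskip

\noindent\textit{Section \ref{sec:Remarks}: By-products.}
We comment on incidence matrices and on self-similar parameters.

%=====================================================================
\section{Definitions and notation}\label{sec:Definitions}

As in \cite{LV}, we write
$$
\alpha=\sqrt2,\qquad \beta=\alpha-1,\qquad \omega=\alpha+1 .
$$
The identities $\beta\omega=1$, $1-\beta=\alpha\beta$ and $1+\omega=\alpha\omega$
are used without comment.

\subsection{Double tilings}

A \textit{polygon} is a finite union of bounded convex polygons. We ignore
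boundaries, and regard a polygon of zero area as empty. A \textit{tile} is a
polygon with a chosen axis of symmetry. We do not name the axis when there is only
one.

A \textit{double tiling} $\cX$ is a polygon $X$, its \textit{domain}, with two
finite partitions into tiles, the \textit{$\tH$-tiles} and the
\textit{$\tG$-tiles}. The involution $\tH$ reflects every $\tH$-tile about its
axis, and $\tG$ is defined likewise. The PWI of $\cX$ is
$$
\rho_{\cX}=\tG\circ\tH .
$$
A \textit{copy} of $\cX$ is obtained by applying an isometry $\psi$, and possibly
exchanging the labels $\tH$ and $\tG$. Its \textit{parity} is $\det\psi$ if the
labels are kept, and $-\det\psi$ if they are exchanged. Parities multiply when one
takes a copy of a copy. The linear parts of all our isometries are symmetries of
the regular octagon.

\subsection{Split triangles}

The triangle $T(a)=\{x>0,\ y>0,\ x+y<a\}$ is the union of a \textit{kite} and a
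\textit{cap} (figure \ref{fig:Kite}),
$$
K(a)=T(a)\cap\{x-y<\beta a\},\qquad C(a)=T(a)\cap\{x-y>\beta a\}.
$$
The cap is an isosceles right triangle with leg $\beta a$ and axis $x=a/\alpha$.
The axis of the kite joins its \textit{tip} $(0,a)$ to $(\beta a,0)$, and the
reflection about it is
\begin{equation}\label{eq:k}
\Ik(x,y)=\Bigl(\frac{a-x-y}{\alpha},\ a+\frac{y-x-a}{\alpha}\Bigr).
\end{equation}
We denote this pair of tiles by $\bN(a)$, and call any isometric image
$\psi\bN(a)$ a \textit{split triangle} of leg $a$. A split triangle is determined
by the triangle and the position of the tip. Within a double tiling, its parity is
$\det\psi$ if it consists of $\tH$-tiles, and $-\det\psi$ if it consists of
$\tG$-tiles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\draw (0,0)--(4,0)--(0,4)--cycle (1.657,0)--(2.828,1.172);
\draw[densely dotted] (0.686,0)--(0,0.686) (2.343,0.686)--(2.343,1.657)
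 (0,1.657)--(1.172,2.828) (0,2.343)--(1.657,2.343);
\node at (1.17,1.17){$O$}; \node at (2.85,0.42){$C(a)$};
\node at (2.54,1.16){$c_1$}; \node at (0.22,0.18){$c_2$};
\node at (0.22,2.14){$c_3$}; \node at (1.17,2.51){$c_4$};
\node[left] at (0,4){tip};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=1.15,font=\small]
\draw (-1.2,0)--(2.6,0)--(-1.2,3.8)--cycle (0,0)--(0,2.6)
 (1.077,0)--(1.838,0.762) (-1.2,2.6)--(-0.6,3.2) (-1.2,3.449)--(-0.849,3.449);
\node at (-0.6,1.4){$P_0$}; \node at (0.7,0.9){$K(a)$};
\node at (1.84,0.24){$C(a)$};
\end{tikzpicture}
\caption{\label{fig:Kite}\small Left: the split triangle $\bN(a)$, with the pieces
used in the Kite Lemma. Right: the $\tH$-tiles of the base triangle $\cB(a,b)$.}
\end{figure}

%=====================================================================
\section{The model}\label{sec:Model}

Let $a,b\ge0$, not both zero, and put $h=b/\alpha$. The \textit{base triangle}
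$\cB(a,b)$ has domain
$$
\{x>-2h,\ y>0,\ x+y<a\},
$$
an isosceles right triangle of leg $a+\alpha b$. The whole domain is its only
$\tG$-tile. There are five $\tH$-tiles: the two of $\bN(a)$; the two of the split
triangle of leg $b$ with tip $(-2h,a)$, right angle at $(-h,a+h)$ and third vertex
$(-2h,a+2h)$; and the remaining pentagon
$$
P_0=\{-2h<x<0,\ 0<y<a+h-|x+h|\}.
$$
Thus there is a split triangle in each acute corner, with its tip away from that
corner. The one of leg $a$ has its hypotenuse along the hypotenuse of the domain,
and the one of leg $b$ has it along a leg. This description characterizes the
copies of $\cB(a,b)$. Both split triangles have parity $+1$, so the parity of a
copy can be read from either of them.

The PWI of $\cB(2l-\alpha h,\alpha h)$ is the prototype $\widehat\cB(l,h)$ of
\cite[section 3.1]{LV}, our point $(x,y)$ being the point $(-y,-x-2h)$ of that
paper.\footnote{The placements of $\widehat B_1$ and $\widehat B_3$ printed in
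table 1 of \cite{LV} do not fit the other entries. We use those given in tiling
plans 5 and 3 of the same paper.}
Its atoms $B_1,\dots,B_5$ are $C(a)$, $K(a)$, $P_0$, and the kite and cap of the
second split triangle. The size $l$ and the shape parameter $s=h/l$ are
\begin{equation}\label{eq:ls}
l=\frac{a+b}{2},\qquad s=\frac{b}{\alpha l}\in I=[0,\alpha].
\end{equation}

In \cite{LV}, the parity $\pi$ of a PWI congruent to the prototype is the
determinant of the congruence. Our definition is consistent with this. For the
base triangle, $\tG$ is a single reflection and
$\tH\circ\tG=\tG\circ(\tG\circ\tH)\circ\tG^{-1}$, so exchanging the labels has the
same effect on the PWI as conjugating it by a reflection.

%=====================================================================
\section{Main result}\label{sec:Main}

Let $I_0=(\beta,1)$, and for $n\ge1$ let
$$
\Delta_{-n}=\beta^n,\qquad \Delta_n=\alpha-\beta^n,\qquad
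I_{-n}=(\Delta_{-n-1},\Delta_{-n}],\qquad I_n=[\Delta_n,\Delta_{n+1}).
$$
Define $f:I\to I$ by $f(0)=f(\alpha)=0$ and
$$
f(s)=\omega(s-\beta)\quad(s\in I_0),\qquad
f(s)=\omega^{|i|+1}\,|s-\Delta_i|\quad(s\in I_i,\ i\ne0).
$$
The renormalization function is $r=f\circ f$. It is affine on each of the intervals
$$
I_{i,j}=I_i\cap f^{-1}(I_j)\quad(i\ge0),\qquad
I_{i,j}=I_i\cap f^{-1}(I_{-j})\quad(i<0).
$$
These intervals and the points $0$, $\alpha$, $\Delta_i$ $(i\ne0)$ partition $I$.
A \textit{dressed subdomain} of a PWI is a sub-domain equipped with its
first-return map. The \textit{return path} of a point of the sub-domain is the
sequence of atoms which it visits before returning.

\begin{theorem}[Lowenstein and Vivaldi]\label{thm:Main}
Let $\cB$ be congruent to $\widehat\cB(l,sl)$, where $l>0$ and $s\in I$.
\smallskip

\noindent $i)$ If $s=0$, then $\cB$ has a dressed subdomain congruent to
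$\widehat\cB(\beta l,0)$, of parity $-\pi(\cB)$. If $s=\alpha$, it has one
congruent to $\widehat\cB(l,0)$, of parity $\pi(\cB)$.
\smallskip

\noindent $ii)$ If $s=\Delta_i$ with $i\neq0$, then $\cB$ has two dressed
subdomains, congruent to $\widehat\cB(\beta^{|i|}l/\alpha,0)$ and
$\widehat\cB(\beta^{|i|+2}l/\alpha,0)$, both of parity $(-1)^{|i|+1}\pi(\cB)$.
\smallskip

\noindent $iii)$ If $s\in I_{i,j}$, then $\cB$ has a dressed subdomain congruent to
$\widehat\cB(l^*,r(s)l^*)$, where $l^*=\beta^{|i|+|j|+2}\,l$, of parity
$(-1)^{|i|+|j|}\pi(\cB)$.
\smallskip

\noindent In every case, the domain of $\cB$ is tiled, up to measure zero, by the
return orbits of the atoms of these subdomains and the orbits of finitely many
periodic tiles. In case $iii)$ this tiling depends continuously on $s\in I_{i,j}$,
and the return paths of the atoms, hence the incidence matrix, are constant on the
interior of $I_{i,j}$.
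\end{theorem}

%=====================================================================
\section{Folding}\label{sec:Folding}

\subsection{Moves and the Folding Lemma}

We modify a double tiling by three kinds of \textit{moves}.

\begin{itemize}
\item[] \textit{Cut.} If a polygon $A$ lies in a tile $Q$ and is symmetric about
the axis of $Q$, replace $Q$ by the tiles $A$ and $Q\setminus A$, both with that
axis.

\item[] \textit{Discard.} If $A$ is a tile of both tilings, possibly with different
axes, delete it from the domain.

\item[] \textit{Fold.} Let $A$ be a union of $\tH$-tiles which lies in a $\tG$-tile
$Q$ and is disjoint from $\tG A$. To \textit{fold $A$ across $Q$}, delete $A$ from
the domain, replace $Q$ by $Q\setminus(A\cup\tG A)$, and cover $\tG A$ with the
mirror images of the tiles of $A$ (with their axes), which now count as
$\tG$-tiles. The same move is allowed with $\tH$ and $\tG$ exchanged.
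\end{itemize}

A tile keeps its name when parts of it are removed. Cuts are often left implicit:
a polygon may be discarded as soon as it lies in one tile of each tiling and is
symmetric about both axes. A move on an empty polygon does nothing. Note that
folding preserves the parity of a split triangle.

\begin{named}{Folding Lemma}
Let $\cY$, with domain $Y$, be obtained from $\cX$ by finitely many moves.

$i)$ The map $\rho_\cY$ is the first-return map of $\rho_\cX$ to $Y$.

$ii)$ Let $Q$ be an $\tH$-tile and $Q'$ a $\tG$-tile of $\cY$. All points of $Q$
whose reflection lies in $Q'$ pass through the same sequence of tiles of $\cX$
before returning. This sequence depends only on the list of moves, and not on the
dimensions of the tiles.

$iii)$ The domain of $\cX$ is tiled by the return orbits of the sets in $ii)$ and
the orbits of the discarded tiles. The latter are periodic.
\end{named}

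\begin{pf}
It suffices to prove $i)$ for one move. A cut does not change $\rho=\rho_\cX$, and
a discard removes an invariant set. Suppose that a union $A$ of $\tH$-tiles is
folded. The only change on $Y$ is that $\tG$ is replaced by $\tG\tH\tG$ on $\tG A$.
Let $z\in Y$. If $\tH z\notin\tG A$, then $\rho z\in Y$. Otherwise $\rho z\in A$,
and $\rho^2z=(\tG\tH\tG)\tH z\in\tG A\subset Y$. In both cases the first return is
$\rho_\cY z$. If $A$ is a union of $\tG$-tiles, then $\tH$ is replaced by
$\tH\tG\tH$ on $\tH A$. Now $\rho z\in A$ precisely when $z\in\tH A$, and then
$\rho^2z=\tG(\tH\tG\tH)z=\rho_\cY z\in Y$.

For $ii)$, attach to each tile a word in the tiles of $\cX$. Initially the word of
a tile is its own name, and the parts of a tile inherit its word. When a tile with
word $W$ is folded across one with word $W'$, its image receives the word $W'WW'$.
By the formulae above, reflecting a tile amounts to carrying it rigidly through the
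tiles of its word, reflecting in each. The sequence in $ii)$ is the word of $Q$
followed by that of $Q'$.

Finally, the set deleted by a fold is the image under the current map of a set
which remains. Hence every point of $X$ lies on the return orbit of a point of $Y$
or on the orbit of a discarded tile. These orbits are disjoint because $\rho_\cX$
is invertible. A discarded tile returns to itself along a single path, by an
isometry which preserves a bounded polygon and so has finite order.
\end{pf}

All the tiles which we discard are convex. If $\cY$ is a copy of a base triangle,
then the sets in $ii)$ are its atoms. So to prove theorem \ref{thm:Main} it is
enough to find suitable moves. We write
$$
\cX\topos\cY\qquad\mbox{or}\qquad\cX\toneg\cY
$$
if finitely many moves turn $\cX$ into a copy of $\cY$ of the indicated parity.
Since moves can be transferred to any copy, such relations may be composed, and
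their signs multiply. For the same reason, the next two lemmas may be applied in any
position, and with $\tH$ and $\tG$ exchanged. In both, the tiles which are not
mentioned are unaffected.

\subsection{The Kite Lemma}

\begin{named}{Kite Lemma}
Let $K(a)$ be an $\tH$-tile of a double tiling, and let $z=\beta a/\alpha$.

$i)$ Suppose that the pentagon $K(a)\cap\{y<2z\}$ is a $\tG$-tile. Then there are
moves which delete the pentagon, and replace $K(a)$ by the $\tH$-tiles
$\bN(\beta a)+(0,2z)$.

$ii)$ Suppose that $T(a)$ is a $\tG$-tile. Then there are moves which delete
$K(a)$, and replace $T(a)$ by a split triangle of $\tG$-tiles on $C(a)$, with tip
$(a,0)$ and parity $-1$.
\end{named}

\begin{pf}
$i)$ The axis of the pentagon is $y=z$, and it meets that of the kite at the
kite's in-centre $(z,z)$. The pentagon consists of the regular octagon $O$ with
this centre and in-radius $z$, and three triangles $c_1,c_2,c_3$ with right angles
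at $(\omega z,z)$, $(0,0)$, $(0,2z)$; see figure \ref{fig:Kite}. Discard $O$, and
cut $c_1$ from the pentagon. Fold $c_1$ across the kite onto $c_2$, then across the
pentagon onto $c_3$, then across the kite onto $c_4=\Ik c_3$. This is the cap of
$\bN(\beta a)+(0,2z)$, and what is left of $K(a)$ is its kite.

$ii)$ The image of the pentagon under $\Ik$ is $T(a)\cap\{|x-y|<\beta a\}$, which
can be cut from $T(a)$. The mirror image of $i)$ produces a split triangle of
parity $-1$ on $T(a)\cap\{y-x>\beta a\}$, with tip $(0,a)$. Fold it across $T(a)$.
\end{pf}

%=====================================================================
\section{Double tilings with strips}\label{sec:Strips}

\subsection{The strip}

Fix a width $w>0$. We divide $T(a)$ into a lower part and a \textit{top},
$$
S(a,w)=T(a)\cap\{y<w\},\qquad U(a,w)=T(a)\cap\{y>w\}.
$$
Thus the top consists of the points farther than $w$ from the leg opposite the tip,
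and it is empty if $a\le w$. For $a\ge w$ we put
\begin{equation}\label{eq:prime}
a'=\beta(a-w),\qquad\mbox{so that}\qquad w+\alpha a'=\beta(w+\alpha a).
\end{equation}
Let $\Ip(x,y)=(x,w-y)$. The lines $x-y=\beta a$ and $x-y=a'-w$ divide $S(a,w)$ into
three parts (figure \ref{fig:Strip}):
\begin{align*}
E(a,w)&=C(a)\cap\{y<w\},\\
R(a,w)&=S(a,w)\cap\{a'-w<x-y<\beta a\},\\
S'&=\Ip\, S(a',w).
\end{align*}
We give $E$ the axis of the cap. The polygon $\{0<y<w,\ a'-w<x-y<\beta a\}$ is a
rhombus whose short diagonal lies on the axis of the kite, and we give $R$ this
axis. If $a'\ge w$, then $R$ is the whole rhombus. If $a'<w$, the two sharp corners
are cut off by the lines $x=0$ and $x+y=a$, which $\Ik$ interchanges.

The \textit{strip} $\bS(a,w)$ is the tiling of $S(a,w)$ defined recursively by
\begin{equation}\label{eq:Strip}
\bS(a,w)=\begin{cases}
\bN(a)& a\le w,\\
\{E(a,w),R(a,w)\}\cup\Ip\,\bS(a',w)& a\ge w.
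\end{cases}
\end{equation}
The two clauses agree when $a=w$, and the recursion ends because $a'<\beta a$.
Admitting arbitrarily short strips will spare us a separate treatment of small
indices $i,j$. We also need the orientation-preserving isometry
\begin{equation}\label{eq:phi}
\phi=\Ip\circ\Ik,\qquad
\phi(x,y)=\Bigl(\frac{a-x-y}{\alpha},\ w+\frac{x-y-\beta a}{\alpha}\Bigr).
\end{equation}

\begin{named}{Strip Lemma}
Suppose that $\bN(a)$ consists of $\tH$-tiles and that $U(a,w)$ is a $\tG$-tile.

$i)$ If $a\ge w$, there are moves which delete all of $U(a,w)$ except the triangle
$\tau=\phi^{-1}T(a')$, replace $U(a,w)$ by the $\tG$-tiles $\phi^{-1}\bN(a')$, and
replace $\bN(a)$ by the $\tH$-tiles
$$
E(a,w),\qquad R(a,w),\qquad \phi^{-1}U(a',w),\qquad L=S'\cup\Ik S',
$$
where $L$ has the axis of $K(a)$.

$ii)$ There are moves which delete $U(a,w)$ and replace $\bN(a)$ by the $\tH$-tiles
$\bS(a,w)$.
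\end{named}

\begin{pf}
$i)$ The top is $T(a-w)+(0,w)$. Cut its kite from $K(a)$, and apply part $ii)$ of
the Kite Lemma. The cap $\tau$ of the top becomes a split triangle of $\tG$-tiles,
with tip $(a-w,w)$ and other acute vertex $(a',w)$. By (\ref{eq:phi}), $\phi$ maps
it onto $\bN(a')$, and maps $\tau\cap C(a)=C(a)\cap\{y>w\}$ onto $U(a',w)$. The
rest of $\tau$ is therefore $\phi^{-1}S(a',w)=\Ik S'$. Now cut $C(a)$ along $y=w$,
and cut what remains of $K(a)$ into $L$ and $R$.

$ii)$ For $a\le w$ there is nothing to do. Otherwise apply $i)$. On $\tau$ we then
have the hypothesis of the lemma for $a'$, with the labels exchanged. By induction
on the length of the recursion (\ref{eq:Strip}), we may delete $\phi^{-1}U(a',w)$
and cover $\Ik S'$ with the $\tG$-tiles $\phi^{-1}\bS(a',w)$. Folding them across
$L$ gives $\Ip\,\bS(a',w)$.
\end{pf}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
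\draw (0,0)--(5,0)--(0,5)--cycle (2.071,0)--(3.536,1.464) (0.798,0)--(1.698,0.9);
\draw[dashed] (0,0.9)--(4.1,0.9) (1.698,0.9)--(2.899,2.101);
\node at (0.55,0.5){$S'$}; \node at (1.9,0.45){$R$};
\node at (3.55,0.42){$E$}; \node at (2.8,1.4){$\tau$};
\end{tikzpicture}
\quad
\begin{tikzpicture}[scale=1.06,font=\small]
\draw (0,0)--(4,0)--(0,4)--cycle (1.657,0)--(2.828,1.172);
\draw[dashed] (0,1.2)--(2.8,1.2) (2.8,0)--(3.4,0.6) (3.649,0)--(3.649,0.351);
\node at (0.85,2){$U$}; \node at (1,0.6){$P$}; \node at (3.36,0.2){$D$};
\end{tikzpicture}
\quad
\begin{tikzpicture}[scale=1.14,font=\small]
\draw (0,0)--(3.728,0)--(0,3.728)--cycle (0,2)--(1.728,2) (0.9,0)--(0,0.9)
 (0.373,0)--(0.636,0.264) (2.173,0)--(2.951,0.778);
\draw[dashed] (0,1.544)--(1.092,2.636);
\node at (0.4,2.65){$U$}; \node at (1.35,1){$\bar R$}; \node at (2.95,0.28){$V$};
\end{tikzpicture}
\caption{\label{fig:Strip}\small The Strip Lemma (left), the pencil (centre), and
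the fringed triangle for $a<w$ (right). Solid lines separate $\tH$-tiles, and dashed
lines separate $\tG$-tiles.}
\end{figure}

\subsection{The pencil}

Let $0<b<\alpha a$, and $h=b/\alpha$. Let $D=D(a,b)$ be the triangle with vertices
$(a-2h,0)$, $(a-h,h)$, $(a,0)$. The \textit{pencil} $\cP(a,b)$ has domain
$T(a)\cup D$. Its $\tH$-tiles are $\bN(a)$ and the triangle $D\cap\{x<0\}$, which is
empty if $a\ge2h$. Its $\tG$-tiles are the split triangle on $D$ with tip
$(a-2h,0)$, the top $U(a,2h)$, and
$$
P=S(a,2h)\setminus D=\{x>0,\ 0<y<2h,\ x+|y-h|<a-h\},
$$
with axis $y=h$.

\subsection{The fringed triangle}

Let $a,w>0$, and $b=a+\alpha w$. The \textit{fringed triangle} $\cF(a,w)$ has
domain $T(b)$. Its $\tG$-tiles are $\It\,\bN(b)$, where $\It(x,y)=(y,x)$. We call
them $\bar K$ and $\bar C$. The reflection of $\bar K$ is
$$
\bar\Ik(x,y)=\Bigl(b+\frac{x-y-b}{\alpha},\ \frac{b-x-y}{\alpha}\Bigr).
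$$
The $\tH$-tiles are the strip $\bS(a,w)$, the top $U=U(b,w)$, and
\begin{align*}
\bar R&=\Ip\,R(\omega a+w,w)=S(b,w)\cap\{x+y>a,\ x-y<\omega a\},\\
V&=T(b)\cap\{x-y>\omega a\}.
\end{align*}
The triangle $V$ has leg $w-a$, and is empty if $a\ge w$.

\subsection{The double strip}

Let $a\ge w>0$, with $a'$ as in (\ref{eq:prime}). The domain of the \textit{double
strip} $\cD(a,w)$ is the trapezoid
$$
Z=\{0<y<w,\ x+y<a,\ y-x<a'+w\}
$$
(figure \ref{fig:Double}). This is the only $\tG$-tile, and its reflection is
$\Ig(x,y)=(\alpha a'-x,y)$. Let $\Iq(x,y)=(-w-x,y)$. The $\tH$-tiles are
$\bS(a,w)$ on the right, $\Iq\,\bS(a',w)$ on the left, and between them
$$
Q=\{-w<x<0,\ 0<y<w,\ |y-x-w|<a'\},\qquad
J=\{x<0,\ y>0,\ y-x<w-a'\}.
$$
If $a'\ge w$, then $Q$ is a square and $J$ is empty. The axis of $Q$ may be either
of the lines $y=-x$ and $y=x+w$. The symbol $\cD(a,w)$ stands for either choice, and
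we treat the two together.

%=====================================================================
\section{Proof of theorem \ref{thm:Main}}\label{sec:Proof}

The route is $\cB\to\cP\to\cF\to\cD\to\cB$. The pencil is shortened $|i|$ times.
The double strip is shortened $|j|-1$ times, and is bypassed when $j=0$.

\subsection{Proof of $\cB\to\cP$}

\begin{proposition}\label{prop:BP}
If $0<b<\alpha a$, then $\cB(a,b)\topos\cP(a,b)$ and $\cB(b,a)\topos\cP(a,b)$.
Moreover, $\cB(0,a)\topos\cB(a,0)\toneg\cB(\beta a,0)$.
\end{proposition}

\begin{pf}
For any $a,b$, fold the split triangle of leg $b$ across the $\tG$-tile. It lands
on $D$. The domain is now a quadrilateral, whose sides at $(a,0)$ have lengths
$a+\alpha b$ and $b+\alpha a$ and end in right angles. Each tiling consists of a
split triangle in the corner $(a,0)$, and one further tile. Reflection about the
bisector of that corner, with an exchange of labels, has parity $+1$ and
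interchanges $a$ and $b$. So $\cB(a,b)$ and $\cB(b,a)$ lead to copies of the same
double tiling, with equal parity. For $b=0$ this gives $\cB(0,a)\topos\cB(a,0)$.
The last relation in the statement is part $ii)$ of the Kite Lemma.

Now let $0<h<a$. The axes of $P_0$ and of the large $\tG$-tile meet at $(-h,h)$.
Discard
$$
\{-2h<x<0,\ 0<y<2h,\ |x+h|+|y-h|<a\},
$$
which is symmetric about both. What is left of $P_0$ is its part above $y=2h$ and,
if $a<2h$, two triangles at the corners $(-2h,0)$ and $(0,0)$. Cut off the upper
part and fold it across the $\tG$-tile, onto $P$. Cut the first triangle from the
$\tG$-tile and fold it across $P_0$ onto the second, which is $D\cap\{x<0\}$. What
remains of the large $\tG$-tile is $U(a,2h)$.
\end{pf}

\subsection{Proof of $\cP\to\cP$ and $\cP\to\cF$}

\begin{proposition}\label{prop:PF}
If $b/\alpha<a<\omega b$, then $\cP(a,b)\topos\cF(\beta(a-w),w)$, where
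$w=b-\beta a$. If $a=\omega b$, there are moves which turn $\cP(a,b)$ into the
disjoint union of two copies of $\cB(b,0)$, both of parity $+1$.
\end{proposition}

\begin{pf}
In both cases put $w=b-\beta a\ge0$, $a'=\beta(a-w)$ and
$z=a'/\alpha=\beta(a-h)>0$, so that $w+z=h$. Cut the kite $K(a-w)+(0,w)$ from
$K(a)$. Its pentagon, in the sense of the Kite Lemma, is $P\cap\{|y-h|<z\}$, which
we cut from $P$. Part $i)$ of that lemma deletes the pentagon and creates the
$\tH$-tiles $\bN(a')+(0,h+z)$.

If $a=\omega b$, then $w=0$, $a'=b$, and all of $P$ has been deleted. There remain
the $\tG$-tile $U(a,2h)$ and the $\tH$-tile $C(a)=D$. Each is covered by a split
triangle of the other tiling, with leg $b$ and parity $+1$.

Let now $w>0$. The $\tG$-tile $U(a,2h)$ is the top, for the width $w$, of the new
split triangle. The Strip Lemma deletes it, and leaves $\bS(a',w)+(0,h+z)$. Fold
this strip across $P$ onto $S'=\Ip\,S(a',w)$, and then across $K(a)$ onto $\Ik S'$.
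This deletes the rest of $P$, so the domain is $D$. Its $\tH$-tiles are
$$
\phi^{-1}\bS(a',w),\qquad C(a),\qquad R(a,w),\qquad D\cap\{x<0\},
$$
the third being what is left of $K(a)$, as in the Strip Lemma. By (\ref{eq:phi}),
$\phi$ maps $D$ onto $T(b)$, with the tip going to $(b,0)$. Since $b=a'+\alpha w$
and $a=\omega a'+w$, it maps the above tiles to $\bS(a',w)$, $U$, $\bar R$ and $V$.
\end{pf}

\begin{proposition}\label{prop:PP}
Let $a>\omega b$, and put $a'=\beta(a-\alpha b)$ and $v=a'-\beta b>0$. Then
$$
\cP(a,b)\toneg\cP(a',b)\quad\mbox{if }a'\ge\alpha b,\qquad
\cP(a,b)\toneg\cF(\beta(b-v),v)\quad\mbox{if }a'<\alpha b.
$$
\end{proposition}

\begin{pf}
Apply part $i)$ of the Strip Lemma with $w=2h=\alpha b$. Then $\Ip$ is the
reflection of $P$, and $a>\omega b$ implies $D\subset E$ and $R\subset P$. We
remove $E$, $R$ and $S'$ in turn (figure \ref{fig:Pencil}).
\smallskip

\textit{Removal of $E$.} Let $\Ie(x,y)=(\alpha a-x,y)$ be the reflection of $E$.
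Cut from $E$ the triangle $D\cap\Ie D=D\cap\{x+y<a-\alpha v\}$, which may be empty.
It is the top, for the width $v$, of the split triangle on $D$. The Strip Lemma
deletes it, and covers $\Sigma=D\setminus\Ie D$ with an isometric image of
$\bS(b,v)$, made of $\tG$-tiles. Fold $\Sigma$ across $E$, and then across $P$. What
is left of $E$ is
$$
\{0<y<2h,\ |x-a/\alpha|+|y-h|<\beta a/\alpha-h\}.
$$
It is symmetric about $y=h$, and we discard it.
\smallskip

\textit{Removal of $R$.} Write $[\xi,\eta]$ for the point
$(a'+\beta h+\xi h,\ h+\eta h)$. The rhombus containing $R$ has vertices
$[\omega,1]$, $[-\beta,1]$, $[-\omega,-1]$, $[\beta,-1]$, and
$$
\Ip[\xi,\eta]=[\xi,-\eta],\qquad
\Ik[\xi,\eta]=[-(\xi+\eta)/\alpha,\ (\eta-\xi)/\alpha].
$$
The rhombus is the union of the regular octagon $O$ with vertices
$[\pm1,\pm\beta]$, $[\pm\beta,\pm1]$, and four triangles:
$$
\begin{array}{rlrl}
D_1=\Ip\Ie D:& [\omega,1],\ [\alpha,0],\ [\beta,1];\qquad&
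c:& [1,\beta],\ [\alpha,0],\ [1,-\beta];\\[2pt]
\Ik D_1:& [-\omega,-1],\ [-1,-1],\ [-1,\beta];\qquad&
\Ik c:& [-1,-\beta],\ [-1,-1],\ [-\beta,-1].
\end{array}
$$
For $D_1$ and $\Ik D_1$, the image of the tip of $D$ is listed first. The line
$\xi=-1$ is $x=v$. Since $v>0$, the polygons $O$, $c$, $\Ik c$ lie in $\{x>0\}$. By
symmetry they also lie in $\{x+y<a\}$, hence in $R$. The strip now occupies
$\Ip\Ie\Sigma=D_1\cap\{x+y<a\}=D_1\cap R$.

Discard $O$, cut $c$ from $P$, and fold $c$ and the strip across $R$. The strip
lands on $\Ik D_1\cap\{x>0\}$. The cap of $\Ik D_1$ has vertices $[-1,\pm\beta]$,
$[-\alpha,0]$. Hence the one tile of the strip which lies in this cap has axis
$y=h$, and we discard it. The kite of $\Ik D_1$ and the triangle $\Ik c$ together
form the triangle with vertices $[-\omega,-1]$, $[-\alpha,0]$, $[-\beta,-1]$, which
is $D'=D(a',b)$. Thus all that remains of the original polygon $R$ is
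$D'\cap\{x>0\}$. Let $\mathbf A$ be the set of $\tH$-tiles covering it. Fold them
across $P$, into $S'$.
\smallskip

\textit{Removal of $S'$.} Fold all the $\tG$-tiles of $S'$ across $L$. The domain
is now $\tau$. Apply $\phi=\Ip\circ\Ik$, which undoes the last two reflections. We
obtain the domain $T(a')$, with $\tG$-tiles $\bN(a')$ and $\tH$-tiles
$$
\mathbf A,\qquad U(a',2h),\qquad S(a',2h)\setminus D'\quad(\mbox{axis }y=h).
$$

If $a'\ge\alpha b$, then $v\ge b$ and $\bS(b,v)=\bN(b)$. So $\mathbf A$ is the split
triangle on $D'$, and we have $\cP(a',b)$ with the labels exchanged.

If $a'<\alpha b$, then $U(a',2h)$ is empty and $v<b$. The strip on $\Ik D_1$ was the
image of $\bS(b,v)$ under $(x,y)\mapsto(v-y,x)$, and we discarded the image of
$E(b,v)$. Put $b'=\beta(b-v)$, so that $a'=b'+\alpha v$ and $2h-a'=\omega b'$, and
apply $\It$. By (\ref{eq:Strip}), the rest of the strip becomes the tiles $\bar R$
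and $\bS(b',v)$ of $\cF(b',v)$. The triangle $\Ik c=T(a')\cap\{x>v\}$ becomes $U$,
and $T(a')\setminus D'$ becomes $V$. In both cases the parity is $-1$.
\end{pf}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\draw (0,0)--(12,0)--(10,2)--(0,2)--cycle (4.971,0)--(6.971,2) (2.142,0)--(4.142,2);
\draw[dashed] (10,0)--(11,1);
\draw[densely dotted] (6.971,0)--(4.971,2) (5.556,0.586)--(5.556,1.414)
 (3.556,0)--(3.556,1.414) (3.556,0.586)--(4.142,0);
\node at (1.3,1.1){$S'$}; \node at (4.556,1){$O$}; \node at (5.97,1.62){$D_1$};
\node at (5.71,1){$c$}; \node at (3.1,0.35){$\Ik D_1$};
\node[font=\scriptsize] at (3.76,0.15){$\Ik c$};
\node at (5.97,0.35){$\Ie D$}; \node at (11,0.35){$D$};
\end{tikzpicture}
\caption{\label{fig:Pencil}\small The pieces of $S(a,2h)$ in the proof of
proposition \ref{prop:PP}. The solid lines separate $S'$, $R$ and $E$.}
\end{figure}

\subsection{Proof of $\cF\to\cB$ and $\cF\to\cD$}

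\begin{proposition}\label{prop:FB}
Let $0<a<w$ and $u=w-a$. Then $\cF(a,w)\topos\cB(a,\beta u)$ and
$\cF(a,w)\topos\cB(\beta u,a)$.
\end{proposition}

\begin{pf}
Here $\bS(a,w)=\bN(a)$, and $\beta b=w-\beta u$. Cut from $\bar K$ the kite of $V$
with tip $(b,0)$, and apply part $ii)$ of the Kite Lemma to $V$. This leaves a split
triangle of $\tH$-tiles, with leg $\beta u$. Fold it across $\bar K$, and then across
$\bar R$, whose reflection is
$(x,y)\mapsto((\omega a-x+y)/\alpha,\ (x+y-a)/\alpha)$. Its successive positions are
$$
\begin{array}{ccc}
\mbox{tip}&\mbox{right angle}&\mbox{third vertex}\\ \hline
(\omega a,0)&(b-u,0)&(b-u,\beta u)\\
(b-u,u)&(b-u/\alpha,u/\alpha)&(b-u,\beta u)\\
(\beta u,w)&(0,w)&(0,w-\beta u).
\end{array}
$$
It ends on $\bar C\setminus U$, as $\tH$-tiles. Next fold $\bN(a)$ across $\bar K$.
It lands on $U\setminus\bar C$, as $\tG$-tiles, with tip $(\beta u,w)$ and other
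acute vertex $(b-w,w)$.

The part of the domain outside $U\cup\bar C$ is now all that is left of $\bar K$,
and also all that is left of $\bar R$. Discard it. If we fold $U\setminus\bar C$
across $U$, we obtain a copy of $\cB(a,\beta u)$ on $\bar C$. If instead we fold
$\bar C\setminus U$ across $\bar C$, we obtain a copy of $\cB(\beta u,a)$ on $U$.
Both have the parity of $\bN(a)$, which is $+1$.
\end{pf}

\begin{proposition}\label{prop:FD}
If $a\ge w$, then $\cF(a,w)\topos\cD(a,w)$.
\end{proposition}

\begin{pf}
Here $\beta b=a'+w\ge w$, so $S(b,w)\subset\bar K$. The tile $\bar R$ is the rhombus
formed by the points within $w$ of both long sides of $\bar K$. Discard it, and fold
$\bS(a,w)$ across $\bar K$. The domain is now the $\tH$-tile $U$. Apply $\bar\Ik$
and exchange the labels, an operation of parity $+1$. The domain becomes the single
$\tG$-tile
$$
Y=\{y>0,\ x+y<a,\ y-x<a'+w\}.
$$
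The $\tH$-tiles are $\bS(a,w)$, the kite $Y\cap\{x>0,\ y>w\}$, and the triangle
$Y_-=Y\cap\{x<0\}$, with axis $y=-x$.

Cut $Y$ into $Z$ and the triangle $Y\cap\{y>w\}$, and apply part $ii)$ of the Kite
Lemma to this triangle and the above kite. We obtain a split triangle of $\tG$-tiles
on $Y\cap\{x<0,\ y>w\}$, with leg $a'$ and tip $(-a',w)$. Its top for the width $w$
is $Y\cap\{x<-w,\ y>w\}$, which can be cut from $Y_-$. Apply the Strip Lemma, and
fold the resulting strip across $Y_-$. It becomes $\Iq\,\bS(a',w)$. Finally cut what
is left of $Y_-$ into $Q$ and $J$.
\end{pf}

\subsection{Proof of $\cD\to\cD$ and $\cD\to\cB$}

In both steps we begin by folding $E=E(a,w)$ across $Z$. This creates the $\tG$-tile
\begin{equation}\label{eq:Zstar}
Z^*=\Ig E=Z\cap\{x+y<\beta(a'-w)\},
\end{equation}
which will be the new domain. The task is to remove what is left of $Z$.

\begin{figure}[ht]
\centering
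\begin{tikzpicture}[scale=1.45,font=\small]
\draw (-3,0)--(5.828,0)--(4.828,1)--(-2,1)--cycle (2.414,0)--(3.414,1) (1,0)--(2,1)
 (0.828,1)--(1.414,0.414) (0.414,0)--(0,0.414) (0,0)--(0,1) (-1,0)--(-1,1);
\draw[dashed] (0,0.414)--(-0.586,1);
\node at (4.1,0.5){$E$}; \node at (2.2,0.5){$R$}; \node at (1.414,0.8){$E_1$};
\node at (0.62,0.52){$R_1$}; \node at (-0.16,0.83){$c$}; \node at (-0.58,0.38){$Q$};
\node at (-1.72,0.4){$\Iq\,\bS(a',w)$};
\end{tikzpicture}

\bigskip
\begin{tikzpicture}[scale=1.45,font=\small]
\draw (-3.3,0)--(4.573,0)--(2.173,2.4)--(-0.9,2.4)--cycle (1.894,0)--(3.233,1.339)
 (-1.5,0)--(0.9,2.4) (0.373,2.4)--(0.636,2.136) (0,0)--(0,2.4)
 (-2.4,0)--(-2.4,0.9) (-2.773,0)--(-3.036,0.264);
\draw[dashed] (-0.621,0)--(-1.961,1.339);
\draw[densely dotted] (1.273,0)--(1.273,2.4) (0.636,2.136)--(2.333,0.439);
\node at (3.25,0.5){$E$}; \node at (0.636,0.9){$A_1$}; \node at (2.15,1.45){$A_2$};
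\node at (1.68,0.5){$K_1$}; \node at (1.03,2.1){$K_2$};
\node at (-0.4,0.45){$J$}; \node at (-1,1.45){$Q$};
\end{tikzpicture}
\caption{\label{fig:Double}\small The double strip for $a'\ge w$ (above) and $a'<w$
(below). In each case $Z^*$ lies to the left of the line through the dashed segment.}
\end{figure}

\begin{proposition}\label{prop:DD}
If $a'\ge w$, then $\cD(a,w)\toneg\cD(a',w)$.
\end{proposition}

\begin{pf}
Let $a''=\beta(a'-w)$. Using (\ref{eq:Strip}) twice, we see that $\bS(a,w)$ consists
of $E$, the full rhombus $R$, the tiles $E_1=\Ip\,E(a',w)$ and $R_1=\Ip\,R(a',w)$,
and $\bS(a'',w)$. After the fold (\ref{eq:Zstar}), what is left of $Z$ is the union
of $R$, $E_1$, $R_1$ and the corner $c=Q\cap\{x+y>a''\}$ of the square $Q$. This
corner is empty if $a''\ge w$.

The tile $E_1$ has the same axis as $Z$, and we discard it. Next,
$$
\Ig R=\{0<y<w,\ a''<x+y<\beta a'+w\}
$$
is the rhombus containing $R_1$. The two corners of it which are missing from $R_1$
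are $c$ and $c_1=R\cap\Ig R$. Hence $R=\Ig R_1\cup\Ig c\cup c_1$, and the reflection
of $R$ preserves $\Ig R_1$ and interchanges $\Ig c$ and $c_1$. Fold $R_1$ across $Z$,
and discard its image. Cut $c_1$ from $Z$, fold it across $R$ onto $\Ig c$, and then
across $Z$ onto $c$.

The only $\tG$-tiles are now $Z^*$ and $c$. Let $c_2=Q\cap\{x+y<-a''\}$ be the
opposite corner of $Q$. If the axis of $Q$ is $y=-x$, fold $c$ across $Q$ onto $c_2$.
If it is $y=x+w$, discard $c$ and cut $c_2$ from $Q$. In both cases the domain is
$Z^*$, and the $\tH$-tiles are
$$
\Iq\,\bS(a',w),\qquad \bS(a'',w),\qquad Q\cap\{|x+y|<a''\},\qquad c_2 .
$$
The reflection $\Iq$ maps this double tiling onto $\cD(a',w)$.
\end{pf}

\begin{proposition}\label{prop:DB}
Let $0\le a'<w$ and $u=w-a'$. Then $\cD(a,w)\toneg\cB(\beta u,a')$.
\end{proposition}

\begin{pf}
Now $\bS(a,w)$ consists of $E=C(a)$, $R$ and $\Ip\,\bN(a')$, and the fold
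(\ref{eq:Zstar}) produces the triangle $Z^*=Z\cap\{x+y<-\beta u\}$. The lines
$x=\alpha a'$ and $x+y=\alpha a'+u$ are interchanged by $\Ik$. They divide $R$ into
four parts:
$$
\begin{array}{c|cc}
&x<\alpha a'&x>\alpha a'\\ \hline
x+y>\alpha a'+u&K_2&A_2\\
x+y<\alpha a'+u&A_1&K_1
\end{array}
$$
The kites $K_1,K_2$ are symmetric under $\Ik$, and $A_2=\Ik A_1$. The pentagon
$$
A_1=\{0<x<\alpha a',\ y>0,\ y-x<u,\ x+y<\alpha a'+u\}
$$
is symmetric under $\Ig$.

The cap of $\Ip\,\bN(a')$ has the same axis as $Z$, and we discard it. Its kite is
$\Ig K_2$. Fold this kite across $Z$, and discard $K_2$. Cut $A_1$ from $Z$, and fold
it across $R$ onto $A_2$. Then fold $K_1$ and $A_2$ across $Z$. The domain is now
$Z\cap\{x<0\}$, and the $\tG$-tiles are $Z^*$ and
$$
\Ig K_1=J\cap\{x+y>-\beta u\},\qquad \Ig A_2=Q\cap\{x+y>-\beta u\},
$$
the last with axis $y=x+w$.

The tile $\Ig K_1$ is the kite of $J$ with tip $(0,u)$. Part $ii)$ of the Kite Lemma
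deletes it, and leaves on $J\cap Z^*$ a split triangle of $\tH$-tiles, with leg
$\beta u$ and tip $(-u,0)$.

The rectangle $Q\cap\{|x+y|<\beta u\}$ is symmetric about both possible axes of $Q$,
and we discard it. There remain the pentagons $Q_+=Q\cap\{x+y>\beta u\}$, which is a
$\tG$-tile, and $Q_-=Q\cap Z^*$. If the axis of $Q$ is $y=-x$, fold $Q_+$ onto $Q_-$.
If it is $y=x+w$, discard $Q_+$. Either way, $Q_-$ becomes an $\tH$-tile with axis
$y=x+w$.

The $\tG$-tile $Z^*$ is now the whole domain. It is covered by the split triangle of
leg $\beta u$, the pentagon $Q_-$, and $\Iq\,\bN(a')$. This is a copy of
$\cB(\beta u,a')$. Its split triangles consist of $\tH$-tiles and are mirror images
of the standard ones, so its parity is $-1$.
\end{pf}

\subsection{Conclusion of the proof}

After a similarity, we may assume that $l=1$ and $\cB=\cB(2-\alpha s,\alpha s)$. By
the Folding Lemma, the statements about first returns and tiling hold for any base
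triangles which we reach by moves. Statement $i)$ is then the last part of
proposition \ref{prop:BP}.

Let $s\in I_i$ and $n=|i|$. Put $d=s$ if $s<2\beta$, and $d=\alpha-s$ otherwise.
Then $\beta^{n+1}<d\le\beta^n$, with equality precisely in case $ii)$. Put
$$
b=\alpha d,\qquad a_t=2\beta^t-b\qquad(t=0,\dots,n).
$$
Since $d<2\beta$, we have $b<\alpha a_0$, and proposition \ref{prop:BP} gives
$\cB\topos\cP(a_0,b)$. Furthermore,
$$
a_{t+1}=\beta(a_t-\alpha b),\qquad a_t-\omega b=2\omega(\beta^{t+1}-d).
$$

\noindent{\sc Statement $ii)$.}
Here $d=\beta^n$. Applying proposition \ref{prop:PP} $n-1$ times, we reach
$\cP(\omega b,b)$ with parity $(-1)^{n-1}$. Proposition \ref{prop:PF} splits it into
two copies of $\cB(b,0)$ with that parity. Each is invariant under the induced map,
and has size $b/2=\beta^n/\alpha$. Applying $\cB(a,0)\toneg\cB(\beta a,0)$ twice to
one of them gives the size $\beta^{n+2}/\alpha$, with the same parity.
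\medskip

\noindent{\sc Statement $iii)$.}
Let $s\in I_{i,j}$. Then $a_t>\omega b$ for $t<n$, and $a_n<\omega b$. Apply
proposition \ref{prop:PP} $n$ times. If $n\ge1$ and $a_n<\alpha b$, the last
application gives a fringed triangle with
$$
w=a_n-\beta b=2(\beta^n-d).
$$
Otherwise we reach $\cP(a_n,b)$, and proposition \ref{prop:PF} gives a fringed
triangle with
$$
w=b-\beta a_n=2(d-\beta^{n+1}).
$$
In both cases we have a copy of some $\cF(a,w)$ with parity $(-1)^n$ and $a>0$, and
(\ref{eq:prime}) gives $w+\alpha a=\beta(a_n+b)=2\beta^{n+1}$. Writing
$w=2\beta^{n+1}\theta$, we find
$$
\theta\in\{f(s),\ \alpha-f(s)\},\qquad \theta<1 .
$$
Let $a^{(0)}=a$ and $a^{(t+1)}=\beta(a^{(t)}-w)$. By (\ref{eq:prime}),
\begin{equation}\label{eq:at}
a^{(t)}=\alpha\beta^{n+1}(\beta^t-\theta),\qquad\mbox{so}\qquad
a^{(t)}\ge w\iff\theta\le\beta^{t+1}.
\end{equation}
Also, a base triangle whose split triangles have legs $a^{(t)}$ and
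$\beta(w-a^{(t)})$ has size
\begin{equation}\label{eq:size}
\tfrac12\,\beta\,(w+\alpha a^{(t)})=\beta^{n+t+2}.
\end{equation}

If $j=0$, then $\beta<\theta<1$, so $a<w$ and proposition \ref{prop:FB} applies. Its
two base triangles have size $\beta^{n+2}$ and parity $(-1)^n$. By (\ref{eq:ls}),
their shape parameters are $\omega(\theta-\beta)=f(\theta)$ and
$\alpha-f(\theta)=f(\alpha-\theta)$. We choose the first if $\theta=f(s)$ on
$I_{i,0}$, and the second if $\theta=\alpha-f(s)$. Its parameter is $r(s)$.

If $m=|j|\ge1$, then one of $f(s)$ and $\alpha-f(s)$ lies in $(\beta^{m+1},\beta^m]$
and the other is at least $1$. So $\theta$ is the former, and (\ref{eq:at}) gives
$a^{(m-1)}\ge w>a^{(m)}\ge0$. Apply proposition \ref{prop:FD}, then proposition
\ref{prop:DD} $m-1$ times, then proposition \ref{prop:DB}. We obtain a copy of
$\cB(\beta(w-a^{(m)}),a^{(m)})$ with parity $(-1)^{n+m}$. By (\ref{eq:size}) its size
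is $\beta^{n+m+2}$, and by (\ref{eq:ls}) its shape parameter is
$$
\frac{a^{(m)}}{\alpha\beta^{n+m+2}}=\omega^{m+1}(\beta^m-\theta)=r(s).
$$

It remains to examine the dependence on $s$. The list of moves is determined by $n$
and by three kinds of tests. The first is whether $s<2\beta$, and $2\beta$ is the
left endpoint of $I_{0,1}$. The second, for $n\ge1$, is whether $a_n\ge\alpha b$,
which is equivalent to $f(s)\ge1$. The third is the comparison of $a^{(t)}$ with $w$
in (\ref{eq:at}), which also fixes the length of every recursion in the Strip Lemma.
Each test has a constant outcome on $I_{i,j}$. So a single list of moves serves the
whole interval, and by the Folding Lemma the return paths are constant. The polygons
involved are described by fixed lists of linear inequalities whose constant terms are
affine in $s$, and so are their images along these paths. Hence the tiling varies
continuously, some of its tiles shrinking to zero area at the endpoints. This proves
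theorem \ref{thm:Main}. \hfill$\Box$

%=====================================================================
\section{Incidence matrices and self-similarity}\label{sec:Remarks}

The words in the proof of the Folding Lemma give the return paths explicitly. The
incidence matrix, whose $(p,q)$ entry counts the visits of the $q$th new atom to
$B_p$, is found by counting letters. For instance, on $I_{0,-1}$ we use propositions
\ref{prop:BP}, \ref{prop:PF}, \ref{prop:FD} and \ref{prop:DB}, and the count gives
$$
\begin{pmatrix}
10&4&5&4&7\\ 18&9&12&6&6\\ 13&7&9&5&5\\ 10&4&6&3&6\\ 5&2&2&2&2
\end{pmatrix},
$$
in agreement with the matrix $\mathrm M(0,-1)$ obtained by computer in
\cite[appendix C]{LV}.

The second theorem of \cite{LV} concerns the function $f$, and its proof there needs
no computer. For completeness we recall the argument. Since $f$ is expanding, a point
is determined by its itinerary through the sets $I_i$, $\{0\}$, $\{\alpha\}$, so $f$
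is conjugate to the shift on these itineraries. The branches of $f$ have coefficients
in $\Z[\alpha]$ and slopes of modulus greater than one, so every eventually periodic
point lies in $\Q(\alpha)$. Conversely, let $s\in I\cap q^{-1}\Z[\alpha]$, with $q$ a
positive integer, and let a bar denote algebraic conjugation. The orbit of $s$ stays
in $q^{-1}\Z[\alpha]$, and $|\bar\omega|=\beta$ gives
$|\overline{f(s)}|\le\beta|\bar s|+1$. The orbit and its conjugate are both bounded,
so the orbit is finite. Thus the sequence $s,r(s),r^2(s),\dots$ is eventually
periodic precisely when $s\in\Q(\sqrt2)$.

\end{document}
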